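\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sn}{\mathbb{S}^{n-1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Om}{\Omega}
\newcommand{\M}{\mathcal{M}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\dH}{\,d\mathcal{H}^{n-1}}
\DeclareMathOperator{\Cov}{Cov}

\title{On the maximum of the $k$-Torsional rigidity\\ when the ball is a saddle shape}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the largest value of the $k$-Torsional rigidity $T_k$ among the convex sets of $\R^n$ having the same $j$-th quermassintegral as the unit ball $B$, where $0\le j<k\le n$. It is known that $B$ is not a maximizer when $j<k-1$. We determine the maximum up to absolute constants, for all $n$, $k$ and $j$: the largest value of $(T_k(\Om)/T_k(B))^{1/k}$ is of order $k/(j+1)$. This order does not depend on the dimension, and the lower bound comes from a family of random polytopes.

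We also prove that maximizers exist and that, for $j<k-1$, no smooth uniformly convex set is a local maximizer. For the Monge--Amp\`ere operator under a volume constraint, we show that the simplex is a strict local maximizer in every dimension.

\medskip
\noindent\textsc{Keywords:} $k$-Hessian equation, quermassintegrals, Saint-Venant inequality, random polytopes.\\
\textsc{MSC 2020:} 35J60, 35J96, 49Q10, 52A23, 52A39.
\end{abstract}

\section{Introduction}

Let $n\ge2$ and let $\Om\subset\R^n$ be a convex body, by which we mean a nonempty bounded open convex set. We call $\Om$ \emph{smooth} if $\partial\Om$ is $C^\infty$ and has positive principal curvatures. For $1\le k\le n$, let $S_k(D^2u)$ be the $k$-th elementary symmetric function of the eigenvalues of $D^2u$. A function $u$ is $k$-convex if $S_i(D^2u)\ge0$ for $i\le k$. When $\Om$ is smooth, the problem
\begin{equation}\label{torsion}
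\begin{cases}
S_k(D^2u)=\binom nk&\text{in }\Om,\\
u=0&\text{on }\partial\Om
\end{cases}
\end{equation}
has a unique $k$-convex solution \cite{CNS}, and the \emph{$k$-Torsional rigidity} is
\[
T_k(\Om)=\binom nk^{-1}\tau_k(\Om)^k,\qquad\text{where}\quad \tau_k(\Om)=\int_\Om -u\,dx .
\]
Both functionals extend by continuity to all convex bodies. We work with $\tau_k$, which has homogeneity $n+2$ for every $k$. If $B$ is the unit ball and $\omega_n=|B|$, then $\tau_k(B)=\omega_n/(n+2)$.

Let $W_0,\dots,W_n$ be the quermassintegrals, so that $W_0$ is the volume, $nW_1$ is the perimeter and $W_j(B)=\omega_n$. The subject of this paper is the quantity
\begin{equation}\label{problem}
\M(n,k,j)=\sup\left\{\frac{\tau_k(\Om)}{\tau_k(B)}\;:\;\Om\subset\R^n\text{ convex body},\ W_j(\Om)=\omega_n\right\}.
\end{equation}

The Saint-Venant inequality, proved by P\'olya \cite{Polya}, says that $\M(n,1,0)=1$. Talenti \cite{Talenti} for $n=2$ and Tso \cite{Tso} in general showed that $\M(n,n,n-1)=1$. Tso's symmetrization applies to $j\ge k-1$ whenever the solution of \eqref{torsion} has convex sublevel sets. This is the case for $k=2$, but not always for $k=3$ \cite{LMQS}.

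For $j<k-1$ the ball is no longer optimal. If $k=n$ and $j=0$, ellipsoids are in fact minimizers \cite{BNT} (see \cite{DMNST,Salerno} for refinements), and the simplex is expected to be the maximizer. This is the torsional counterpart of a conjecture of Le \cite{Le} on the Monge--Amp\`ere eigenvalue, which Gu \cite{Gu} has proved in the plane. In all the other cases with $j<k-1$, Masiello, Paoli and Salerno \cite{MPS} discovered that the ball is a saddle shape. They also observed that the supremum is finite, so that $1<\M(n,k,j)<\infty$.

This leaves open how much can be gained by moving away from the ball. Our main result gives the answer up to absolute constants.

\begin{theorem}\label{main}
There are absolute constants $c,C>0$ such that, for all $n\ge2$ and $0\le j<k\le n$,
\[
c\,\frac{k}{j+1}\le \M(n,k,j)\le C\,\frac{k}{j+1}.
\]
\end{theorem}

Equivalently, the supremum of $\log(T_k(\Om)/T_k(B))$ is $k\log\frac k{j+1}+O(k)$, uniformly in the dimension. For $j=0$ the theorem is a Saint-Venant inequality $\tau_k(\Om)\le Ck\,\tau_k(B)$ for sets of equal volume, in which the factor $k$ is optimal in every dimension $n\ge k$.

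When $j=0$, the upper bound can also be extracted from known results: Wang's sharp Sobolev inequality \cite{Wang} for $k\le n/3$, and Aleksandrov's maximum principle with the Bourgain--Milman inequality \cite{BM} for $k>n/3$. As far as we know, the lower bound and the decay in $j$ are new. The decay comes from the following inequalities, which bound the gain over the ball by a geometric deficit. No convexity of the level sets is assumed.

\begin{theorem}\label{deficit}
Let $\Om\subset\R^n$ be a convex body with $|\Om|=\omega_n$.
\begin{itemize}
\item[(i)] If $k<n/2$, then
\[
\frac{\tau_k(\Om)}{\tau_k(B)}\le 1+\frac{k(n+2)}{n-2k}\left[1-\Big(\frac{\omega_n}{W_k(\Om)}\Big)^{2/k}\right].
\]
\item[(ii)] If $\beta\ge0$ is defined by $|\Om+B|=(2+\beta)^n\omega_n$, then, with an absolute constant $C$,
\[
\frac{\tau_n(\Om)}{\tau_n(B)}\le C\big(1+n\min\{1,\beta\}\big).
\]
\end{itemize}
\end{theorem}

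To prove (i), we keep the source of the equation on $\Om$ and let the domain grow through the parallel sets $\Om+tB$, as in Szeg\H{o}'s estimate for the capacity \cite{PS}. The shape derivative bounds from below the energy gained along the way, and a symmetry argument bounds the final energy from above. For $k\ge n/2$ the final energy is infinite. The proof of (ii) relies instead on optimal transport and on the slicing theorem of Klartag and Lehec \cite{KL}.

The lower bound in Theorem \ref{main} rests on a pointwise estimate for the torsion function of a polytope. It shows that a point can be close to about $k$ facets at the cost of a constant factor only. We apply it to the polar body of a Minkowski average of $k$ independent Poisson polytopes.

We then turn to the maximizers. The instability found in \cite{MPS} at the ball is shared by all smooth bodies.

\begin{theorem}\label{maximizers}
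Let $0\le j<k\le n$. The supremum in \eqref{problem} is attained. If $j<k-1$, no smooth convex body is a local maximizer with respect to the Hausdorff distance.
\end{theorem}

In the Monge--Amp\`ere case we can exhibit a local maximizer. Consider the affine invariant functional $J(\Om)=\tau_n(\Om)|\Om|^{-(n+2)/n}$.

\begin{theorem}\label{simplex}
Let $\Om\subset\R^n$ be a convex body and let $\Delta$ be a simplex of least volume containing it. Then $J(\Om)\le CJ(\Delta)$, with an absolute constant $C$. Moreover, there is $\varepsilon_n>0$, depending only on $n$, such that
\[
J(\Om)<J(\Delta)\qquad\text{if}\qquad (1-\varepsilon_n)|\Delta|<|\Om|<|\Delta|.
\]
\end{theorem}

We do not identify the global maximizers. In particular, we do not prove the simplex conjecture, which asserts that $C=1$ in Theorem \ref{simplex}. Table \ref{table} compares our results with the previous ones.

\begin{table}[ht]
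\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|c|c|}
\hline
$j<k-1$ & Previous results & This paper\\
\hline
$\M(n,k,j)$ & $1<\M<\infty$ \cite{BNT,MPS} & $\M\asymp k/(j+1)$\\
\hline
Smooth bodies & $B$ is not a local maximizer \cite{BNT,MPS} & none is a local maximizer\\
\hline
$k=n$, $j=0$ & $\Delta$ conjectured optimal \cite{Le,MPS} & $\Delta$ is a strict local maximizer\\
\hline
\end{tabular}
\caption{Problem \eqref{problem} in the range where the ball is not optimal.}
\label{table}
\end{table}

Section \ref{sec:prel} collects the tools that we need. In Section \ref{sec:upper} we prove Theorem \ref{deficit} and the upper bound in Theorem \ref{main}, and in Section \ref{sec:lower} we prove the lower bound. Theorems \ref{maximizers} and \ref{simplex} are proved in Sections \ref{sec:max} and \ref{sec:simplex}.

\section{Preliminaries}\label{sec:prel}

Unless otherwise stated, $c$ and $C$ denote positive absolute constants, which may change from line to line. The support function of $\Om$ is denoted by $h_\Om$.

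\subsection{Quermassintegrals}

We refer to \cite{Schneider} and write $w_i=w_i(\Om)=W_i(\Om)/\omega_n$. By the Aleksandrov--Fenchel inequalities, $i\mapsto\log w_i$ is concave. Since $w_n=1$,
\begin{equation}\label{AF1}
w_i^{1/(n-i)}\ \text{is nondecreasing for }0\le i\le n-1.
\end{equation}
In the same way, if $|\Om|=\omega_n$, then
\begin{equation}\label{AF2}
w_i^{1/i}\ \text{is nonincreasing for }1\le i\le n.
\end{equation}
We also use the Steiner formula
\begin{equation}\label{steiner}
w_k(\Om+tB)=\sum_{i=0}^{n-k}\binom{n-k}{i}w_{k+i}(\Om)\,t^i,\qquad 0\le k\le n.
\end{equation}
If $\Om$ is smooth and $k\ge1$, then $W_k(\Om)=\frac1n\int_{\partial\Om}H_{k-1}\dH$, where $H_i$ is the $i$-th mean curvature, normalized to be $1$ on $\partial B$.

\subsection{The $k$-Hessian operator and the first shape derivative}

Put $P_k=\binom nk^{-1}S_k$. Let $D$ be a smooth convex body and let $f>0$ be smooth on $\R^n$. By \cite{CNS}, there is a unique $k$-convex $u\in C^\infty(\overline D)$ with $P_k(D^2u)=f$ in $D$ and $u=0$ on $\partial D$. The matrix $P^{ab}=\partial P_k/\partial u_{ab}$ is positive definite on $\overline D$, so by the implicit function theorem $u$ depends smoothly on smooth variations of $D$ and $f$. We set
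\[
\F(D,f)=\int_D-fu\,dx.
\]
This quantity is homogeneous of degree $(k+1)/k$ in $f$. By the comparison principle, it is nondecreasing in $D$ and in $f$. The next formula appears in \cite{MPS} for $f=1$.

\begin{lemma}
We have
\begin{equation}\label{flux}
\int_Df\,dx=\frac1n\int_{\partial D}H_{k-1}|\nabla u|^k\dH.
\end{equation}
If $\partial D$ moves with normal velocity $V$ and $f$ varies with derivative $\dot f$, then
\begin{equation}\label{hadamard}
\frac{d}{dt}\F(D,f)=\frac1n\int_{\partial D}H_{k-1}|\nabla u|^{k+1}V\dH+\frac{k+1}{k}\int_D-u\dot f\,dx.
\end{equation}
\end{lemma}

\begin{proof}
The matrix $P^{ab}$ is divergence free, $P^{ab}u_{ab}=kf$, and $P^{ab}\nu_a\nu_b=\frac knH_{k-1}|\nabla u|^{k-1}$ on $\partial D$ (see \cite[Section 2]{MPS}). The divergence theorem gives \eqref{flux}. The derivative $\dot u$ solves $P^{ab}\dot u_{ab}=\dot f$, with $\dot u=-V|\nabla u|$ on $\partial D$. By Green's formula,
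\[
k\int_Df\dot u\,dx-\int_Du\dot f\,dx=-\frac kn\int_{\partial D}H_{k-1}|\nabla u|^{k+1}V\dH.
\]
Since the derivative of $\F$ is $-\int_D(f\dot u+u\dot f)\,dx$, we get \eqref{hadamard}.
\end{proof}

If $\Om$ is smooth, we write $v_\Om=-u$, where $u$ solves \eqref{torsion}. For a general convex body, $v_\Om$ is the increasing limit of these functions along an exhaustion by smooth bodies, and $\tau_k(\Om)=\int_\Om v_\Om\,dx$. The functional $\tau_k$ is monotone, homogeneous and translation invariant, hence continuous in the Hausdorff distance. Maclaurin's inequality and the comparison principle give
\begin{equation}\label{kn}
\tau_k(\Om)\le\tau_n(\Om),
\end{equation}
see \cite[Section 2.4]{MPS}. For $k=n$, the function $-v_\Om$ is the Aleksandrov solution of \eqref{torsion}. It is continuous on $\overline\Om$, and smooth and strictly convex in $\Om$ \cite{Figalli}.

\subsection{Two theorems of high-dimensional convexity}

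The first is the slicing theorem \cite{KL}, in its equivalent form for log-concave densities (see \cite{Klartag} for the equivalence).

\begin{theorem}\label{slicing}
Every log-concave probability density $f$ on $\R^n$ satisfies $\|f\|_\infty^2\det\Cov(f)\le C^n$.
\end{theorem}

The second is the existence of Milman's ellipsoid, see \cite[Chapter 7]{Pisier}.

\begin{theorem}\label{milman}
For every origin-symmetric convex body $K\subset\R^n$ there is a symmetric positive definite matrix $A$ such that $K$ is covered by $C^n$ translates of $A\overline B$, and the polar body $K^\circ$ is covered by $C^n$ translates of $A^{-1}\overline B$.
\end{theorem}

\section{The upper bound}\label{sec:upper}

\subsection{The case $k<n/2$}

We first bound the energy of a source of given mass in a large ball. As in Wang's proof of the Hessian Sobolev inequality \cite{Wang}, symmetrization is replaced by moving planes applied to an extremal. We smooth the source so that the extremal is a classical solution.

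\begin{lemma}\label{ball}
Let $k<n/2$ and $R>1$, and let $G$ be a centered radial Gaussian density. Let $\mathcal C$ be the set of measurable functions $\chi:\R^n\to[0,1]$ that vanish outside $B_R$ and have integral $\omega_n$. Then
\[
\F(B_R,G*\chi)\le\omega_n\Big(\frac1{n+2}+\frac k{n-2k}\Big)\qquad\text{for every }\chi\in\mathcal C.
\]
\end{lemma}

\begin{proof}
Fix $\varepsilon>0$ and consider on $\mathcal C$ the functional
\[
\frac k{k+1}\F(B_R,G*\chi)-\frac\varepsilon2\int\chi^2\,dx.
\]
The set $\mathcal C$ is weakly compact in $L^2$. On $\overline B_R$, the functions $G*\chi$ are bounded below by a positive constant, and they converge uniformly when $\chi$ converges weakly. As $\F$ is monotone and homogeneous in $f$, the first term is weakly continuous. Hence there is a maximizer $\chi$. Since $\int\chi^2\le\omega_n$ on $\mathcal C$ and $\varepsilon$ is arbitrary, it is enough to prove the estimate for this $\chi$.

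Let $f=G*\chi$, let $u$ be the corresponding solution in $B_R$, and let $v=-u$, extended by zero. By \eqref{hadamard},
\[
\int(G*v-\varepsilon\chi)(\chi'-\chi)\,dx\le0\qquad\text{for all }\chi'\in\mathcal C.
\]
Thus $\chi$ is the $L^2$ projection of $\varepsilon^{-1}G*v$ on $\mathcal C$. This means that, for some $s\in\R$,
\begin{equation}\label{EL}
\chi=\min\{1,\varepsilon^{-1}(G*v-s)_+\}\qquad\text{in }B_R.
\end{equation}

We show that $v$ is radial, following the scheme of Berestycki and Nirenberg \cite{BN}. For $0<\lambda<R$, let $H=\{x_1>\lambda\}$ and let $x^\lambda$ be the reflection of $x$ in $\partial H$. For a function $\phi$ put $\delta\phi(x)=\phi(x^\lambda)-\phi(x)$, $x\in H$. Let $m(\lambda)=\sup_H(\delta v)_-$. We have
\[
\delta(G*\phi)(x)=\int_H\big[G(x-y)-G(x^\lambda-y)\big]\,\delta\phi(y)\,dy,
\]
where the kernel is nonnegative and has integral at most $1$. Hence $\delta(G*v)\ge-m(\lambda)$. By \eqref{EL}, $\delta\chi\ge-m(\lambda)/\varepsilon$ in $H\cap B_R$, while $\delta\chi\ge0$ in $H\setminus B_R$. Therefore $\delta f\ge-m(\lambda)/\varepsilon$ in $H$. Subtracting the equations for $u$ and for its reflection, we get
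\[
-a^{ab}(\delta v)_{ab}=\delta f\ge-m(\lambda)/\varepsilon\qquad\text{in }H\cap B_R.
\]
The coefficients are elliptic uniformly in $\lambda$, because the cone of ellipticity of $S_k$ is convex. Moreover $\delta v\ge0$ on $\partial H$ and in $H\setminus B_R$, and $\delta v>0$ on $H\cap\partial B_R$. The Aleksandrov--Bakelman--Pucci estimate gives
\[
m(\lambda)\le C'\,m(\lambda)\,|\{\delta v<0\}|^{1/n},
\]
with $C'$ independent of $\lambda$. So $m(\lambda)=0$ whenever $\{\delta v<0\}$ has small measure, and in particular for $\lambda$ close to $R$. If $m(\lambda)=0$, then $\delta v>0$ in $H\cap B_R$ by the strong maximum principle, and $\{\delta v<0\}$ has small measure for all nearby values of $\lambda$. The zero set of $m$ is thus nonempty, open and closed in $(0,R)$. Letting $\lambda\to0$ and rotating the axes, we find that $v$ is radial.

By \eqref{flux}, $\omega_nr^{n-k}u'(r)^k=\int_{B_r}f\,dx\le\omega_n\min\{r,1\}^n$. Consequently
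\[
\F(B_R,f)=\int_0^Ru'(r)\int_{B_r}f\,dx\,dr\le\omega_n\int_0^1r^{n+1}\,dr+\omega_n\int_1^\infty r^{1-n/k}\,dr,
\]
which is the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{deficit}(i)]
By continuity we may assume that $\Om$ is smooth, and we take $0\in\Om$. Let $f=G*\mathbf 1_\Om$ and $\Om_t=\Om+tB$. By \eqref{hadamard}, H\"older's inequality and \eqref{flux},
\[
\frac d{dt}\F(\Om_t,f)=\frac1n\int_{\partial\Om_t}H_{k-1}|\nabla u|^{k+1}\dH\ge\Big(\int_\Om f\,dx\Big)^{\frac{k+1}k}W_k(\Om_t)^{-\frac1k}.
\]
Each $\Om_t$ is contained in a ball, so Lemma \ref{ball} bounds $\F(\Om_t,f)$ for all $t$. Now let the variance of $G$ tend to zero. Then $f\to1$ locally uniformly in $\Om$, so $\int_\Om f\to\omega_n$ and $\liminf\F(\Om,f)\ge\tau_k(\theta\Om)$ for every $\theta<1$. We obtain
\[
\tau_k(\Om)+\omega_n\int_0^\infty w_k(\Om_t)^{-1/k}\,dt\le\omega_n\Big(\frac1{n+2}+\frac k{n-2k}\Big).
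\]
Put $\lambda=w_k(\Om)^{1/k}$. By \eqref{AF2} and \eqref{steiner}, $w_k(\Om_t)\le\lambda^k(1+\lambda t)^{n-k}$. Hence the integral is at least $\lambda^{-2}k/(n-2k)$. Dividing by $\tau_k(B)=\omega_n/(n+2)$ concludes the proof.
\end{proof}

\subsection{The Monge--Amp\`ere case}

For $x\in\Om$, consider the centered Macbeath region (see \cite{ELR})
\[
K_x=(\Om-x)\cap(x-\Om)=\{z:\ |z\cdot y|<d_x(y)\ \text{for all }y\ne0\},\qquad d_x(y)=h_\Om(y)-x\cdot y.
\]
If $x\in a+\frac12K_a$, then $\frac12d_a\le d_x\le\frac32d_a$, and therefore
\begin{equation}\label{macbeath}
a\in x+K_x,\qquad K_x\subset\tfrac32K_a.
\end{equation}
We show that a large torsion function forces these regions to be large, while a small deficit $\beta$ prevents each of them from containing much of $\Om$. The use of the logarithmic Laplace transform goes back to Klartag \cite{Klartag}.

\begin{proof}[Proof of Theorem \ref{deficit}(ii)]
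We may assume that $\Om$ is smooth. Let $u$ solve \eqref{torsion} with $k=n$, let $v=-u$, and define $\eta$ by $|\{v>\eta\}|=\omega_n/2$. Since $v$ is concave, $t\mapsto|\{v>t\}|$ is log-concave, so $|\{v>t\}|\le2^{-t/\eta}\omega_n$ for $t\ge\eta$. Hence $\tau_n(\Om)\le2\eta\,\omega_n$, and it suffices to prove that
\begin{equation}\label{goal}
\eta\le C\min\{1,s\},\qquad\text{where } s=\beta+5/n.
\end{equation}

\emph{Step 1: the Macbeath regions are large.} Let $\Lambda(y)=\log\int_\Om e^{y\cdot z}\,dz$. The density $f(z)=e^{y\cdot z-\Lambda(y)}\mathbf 1_\Om(z)$ has mean $x=\nabla\Lambda(y)$ and covariance $\Sigma_x=D^2\Lambda(y)$, and $\nabla\Lambda$ is a diffeomorphism of $\R^n$ onto $\Om$. For $z_0\in\Om$, the divergence theorem gives
\[
0\le\int_{\partial\Om}f(z)\,(z-z_0)\cdot\nu\dH=n+y\cdot(x-z_0),
\]
that is, $d_x(y)\le n$. If $v(x)>\eta/2$, the function $u(z)-\frac\eta{2n}y\cdot z$ is thus smaller at $x$ than anywhere on $\partial\Om$, and so $\frac\eta{2n}y\in\nabla u(\Om)$. Since $|\nabla u(\Om)|=\omega_n$, the change of variables $x=\nabla\Lambda(y)$ yields
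\begin{equation}\label{cov}
\int_{\{v>\eta/2\}}\frac{dx}{\det\Sigma_x}\le\Big(\frac{2n}\eta\Big)^n\omega_n.
\end{equation}
The density $g=f*f$ is log-concave, with mean $2x$ and covariance $2\Sigma_x$. By Jensen's inequality, and because Gaussians maximize the entropy for a given covariance,
\[
f(x)^2|K_x|=g(2x)\ge\exp\int g\log g\ge(4\pi e)^{-n/2}(\det\Sigma_x)^{-1/2}.
\]
Theorem \ref{slicing} then gives $|K_x|\ge c^n(\det\Sigma_x)^{1/2}$. Using \eqref{cov}, the Cauchy--Schwarz inequality and $\omega_n\le(C/n)^{n/2}$, we arrive at
\begin{equation}\label{large}
\int_{\{v>\eta/2\}}\frac{dx}{|K_x|}\le\Big(\frac C\eta\Big)^{n/2}.
\end{equation}

\emph{Step 2: a covering inequality.} For a measurable set $E\subset\{v>\eta\}$, put
\[
E_x=\{a\in E:\ x\in a+\tfrac12K_a\}.
\]
If $a\in E_x$, then $x$ is the midpoint of $a$ and of a point of $\Om$, so $v(x)>\eta/2$. By Fubini's theorem, \eqref{macbeath} and \eqref{large},
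\begin{equation}\label{covering}
|E|=\int_\Om\int_{E_x}\frac{2^n}{|K_a|}\,da\,dx\le3^n\int_{\{v>\eta/2\}}\frac{|E_x|}{|K_x|}\,dx\le\Big(\frac C\eta\Big)^{n/2}\sup_x|E_x|.
\end{equation}
Since $|E_x|\le|E|$, this already shows that $\eta\le C$. From now on we assume $s<1$.

\emph{Step 3: the choice of $E$.} Let $\nabla\varphi:\Om\to B$ be the Brenier map. The function $\varphi$ is smooth and strictly convex in $\Om$, and $\det D^2\varphi=1$ (see \cite{Figalli}). The map $a\mapsto a+\nabla\varphi(a)$ is injective, takes values in $\Om+B$, and has Jacobian $\det(I+D^2\varphi)\ge2^n$. As $\beta<1$, the integral of this Jacobian is at most $3^n\omega_n$. Hence the Jacobian exceeds $9^n$ on a set of measure at most $\omega_n/9$. By the Brunn--Minkowski inequality,
\[
|\Om+(1-s)B|\le(2+\beta-s)^n\omega_n\le2^ne^{-5/2}\omega_n.
\]
So the points mapped into $\Om+(1-s)B$ also form a set of measure at most $\omega_n/9$. Let $E$ be obtained from $\{v>\eta\}$ by removing these two sets. Then $|E|\ge\omega_n/4$.

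For $a\in E$ there is a unit vector $\nu$ with $(a+\nabla\varphi(a))\cdot\nu\ge h_\Om(\nu)+1-s$, that is,
\[
d_a(\nu)+\big(1-\nabla\varphi(a)\cdot\nu\big)\le s.
\]
Both terms are nonnegative, so $d_a(\nu)\le s$ and $|\nabla\varphi(a)-\nu|\le\sqrt{2s}$. If $a\in E_x$, it follows that $d_x(\nu)\le2s$, and hence
\begin{equation}\label{position}
a\in x+K_x,\qquad\nabla\varphi(a)\in2sK_x^\circ+\sqrt{2s}\,\overline B.
\end{equation}

\emph{Step 4: the sets $E_x$ are small.} Fix $x$, let $A$ be given by Theorem \ref{milman} for $K_x$, and put $N=sA^{-2}$. By \eqref{position}, the injective map $a\mapsto\nabla\varphi(a)+Na$ sends $E_x$ into the union of $C^n$ translates of
\[
3sA^{-1}\overline B+\sqrt{2s}\,\overline B\subset5\sqrt s\,(I+N)^{1/2}\,\overline B.
\]
The matrix $Z=D^2\varphi\,(I+D^2\varphi)^{-1}$ satisfies $Z\le D^2\varphi$ and $Z\le I$. Thus, on $E$,
\[
\det(D^2\varphi+N)\ge\det Z\,\det(I+N^{1/2}Z^{-1}N^{1/2})\ge9^{-n}\det(I+N).
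\]
Comparing volumes, we find $|E_x|\le(Cs)^{n/2}\omega_n$. Now \eqref{covering} gives $\frac14\le(Cs/\eta)^{n/2}$, which proves \eqref{goal}.
\end{proof}

\subsection{The quermassintegral constraint}

\begin{proof}[Proof of the upper bound in Theorem \ref{main}]
Let $|\Om|=\omega_n$. If $k\le n/3$ we use Theorem \ref{deficit}(i), where $k(n+2)/(n-2k)\le5k$. If $k>n/3$ we use \eqref{kn} and Theorem \ref{deficit}(ii). In both cases $\tau_k(\Om)\le Ck\,\tau_k(B)$, which settles $j=0$.

Let $1\le j<k$, and define $a\ge0$ by $w_j^{1/(n-j)}=e^{a/n}$. By \eqref{AF1} and \eqref{AF2},
\[
w_i\le e^a\quad\text{for }i\le j,\qquad w_i\le e^{ia/j}\quad\text{for }i\ge j.
\]
Therefore $1-w_k^{-2/k}\le2a/j$. Moreover, \eqref{steiner} gives $(2+\beta)^n\le e^a(1+e^{a/j})^n\le(2e^{2a/j})^n$, so that $\min\{1,\beta\}\le Ca/j$. In both ranges of $k$ we conclude that
\[
\tau_k(\Om)\le C\Big(1+\frac{ka}j\Big)\tau_k(B).
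\]
Every competitor in \eqref{problem} has the form $e^{-a/n}\Om$, with $\Om$ and $a$ as above, and $\tau_k(e^{-a/n}\Om)\le e^{-a}\tau_k(\Om)$. Since $e^{-a}(1+ka/j)\le k/j\le2k/(j+1)$, the proof is complete.
\end{proof}

\section{The lower bound}\label{sec:lower}

\subsection{A barrier in polytopes}

For $s>0$ let $\Phi(s)=-2\log(1-e^{-s})$. This function is positive, decreasing, convex and integrable. A direct computation shows that
\begin{equation}\label{Phi}
\Phi'(s)=-\frac2{e^s-1},\qquad1+\frac12\Phi''(s)\le e^{\Phi(s)},\qquad\Phi(s)\le2\log\Big(1+\frac1s\Big).
\end{equation}

\begin{lemma}\label{barrier}
Let $\Om$ be a convex body and let $Q\subset\Om$ be an intersection of finitely many open half-spaces. For $x\in Q$, let $\delta_1(x),\dots,\delta_m(x)$ be the distances from $x$ to their boundaries. Then, for every $\ell>0$, the $k$-torsion function of $\Om$ satisfies
\[
v_\Om(x)\ge\frac{n\ell^2}{2e}\exp\Big(-\frac1k\sum_{a=1}^m\Phi\big(\delta_a(x)/\ell\big)\Big).
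\]
\end{lemma}

\begin{proof}
The function $U=\sum_a\Phi(\delta_a/\ell)$ is smooth and convex in $Q$, and it tends to $+\infty$ at $\partial Q$. We have $\ell^2D^2U=\sum_a\Phi''(\delta_a/\ell)\,\nu_a\otimes\nu_a$, with unit vectors $\nu_a$. Adding $t\,\nu_a\otimes\nu_a$, $t\ge0$, to a matrix $M\ge I$ multiplies its determinant by at most $1+t$. Hence, by \eqref{Phi},
\[
S_k\Big(\frac{\ell^2}2D^2U\Big)\le\det\Big(I+\frac{\ell^2}2D^2U\Big)\le\prod_a\Big(1+\frac12\Phi''(\delta_a/\ell)\Big)\le e^U.
\]
Fix $x\in Q$, let $L=U(x)+k$, and put $\psi=\frac{n\ell^2}{2k}e^{-L/k}(U-L)$. Since $\binom nk\ge(n/k)^k$, we have $P_k(D^2\psi)\le1$ in $\{U<L\}$, and $\psi=0$ on the boundary of this set. The set is compactly contained in $\Om$, so it lies in a smooth convex body $\Om'\subset\Om$. The comparison principle gives $v_\Om(x)\ge v_{\Om'}(x)\ge-\psi(x)$, which is the claim.
\end{proof}

\subsection{A family of random polytopes}

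We look for an almost round polytope in which a typical point has about $k$ constraints within distance $\ell$, where $n\ell^2$ is of order $k/(n(j+1))$. Random polytopes with many facets were used by Nazarov \cite{Nazarov} to produce convex sets of large Gaussian perimeter. Our building blocks are the polar bodies of the Poisson zero cells studied in \cite{HHRT}.

\begin{prop}\label{random}
Let $0\le j<k\le n$. There is a polytope $\Om\subset\R^n$ such that
\[
|\Om|=\omega_n,\qquad w_1(\Om)\le1+\frac C{j+1},\qquad\tau_k(\Om)\ge c\,\frac k{j+1}\,\tau_k(B).
\]
\end{prop}

\begin{proof}
\emph{Step 1: the construction.} Let $\sigma$ be the uniform probability measure on $\Sn$, and set
\[
\gamma=8\Big\lceil\frac{n(j+1)}k\Big\rceil,\qquad b=\Big(\int_{\Sn}(\theta_1)_+^\gamma\,d\sigma\Big)^{1/\gamma},\qquad\ell=\frac b{4\gamma}.
\]
Then $\gamma$ is even, $8\le\gamma\le8n$, and $\gamma\le16n(j+1)/k$. From
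\begin{equation}\label{moments}
\int_{\Sn}\theta_1^{2m}\,d\sigma=\prod_{i=0}^{m-1}\frac{2i+1}{n+2i}\ge\frac{m!}{(n+2m)^m}
\end{equation}
we get $c\gamma/n\le b^2\le1$. Thus
\begin{equation}\label{ell}
n\ell^2\ge\frac{c\,k}{n(j+1)},\qquad n\ell\le k.
\end{equation}
Let $\mu$ be the measure on $\R^n\setminus\{0\}$ given in polar coordinates by $b^{-\gamma}\gamma r^{-\gamma-1}\,dr\,d\sigma(\theta)$. For a unit vector $\xi$, and for $t>0$ and $a\ge0$, the triangle inequality in $L^\gamma(\sigma)$ gives
\begin{equation}\label{intensity}
\mu\{q:\ q\cdot\xi+a|q|>t\}=(bt)^{-\gamma}\int_{\Sn}(\theta_1+a)_+^\gamma\,d\sigma\le t^{-\gamma}e^{\gamma a/b},
\end{equation}
with equality when $a=0$.

Let $\Pi_1,\dots,\Pi_k$ be independent Poisson processes with intensity $\mu$. Almost surely, each $\Pi_i$ has finitely many points outside any neighborhood of the origin, and it meets every open cone with vertex at the origin. Its convex hull is then a polytope with the origin in its interior. We define
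\[
N(x)=\frac1k\sum_{i=1}^k\max_{q\in\Pi_i}q\cdot x,\qquad\Om=\{N<1\}.
\]
This is a polytope; it will be rescaled at the end.

\emph{Step 2: reduction to two averages.} For almost every $x\in\Om$, writing $\xi=x/|x|$, the function $q\mapsto q\cdot\xi$ has a unique maximum point $p_i$ in $\Pi_i$. Let $X_i=p_i\cdot\xi$, and let $X_i'$ be the second largest value. A bar denotes the average over $i=1,\dots,k$. Thus $N(\xi)=\bar X$ and $\nabla N(x)=\bar p$. Put
\[
\alpha=\frac{|\bar p|}{\bar X}\ge1,\qquad U_0=\Phi\Big(\frac{1-N(x)}{\ell\alpha}\Big),\qquad
U_i=\Phi\Big(\frac{X_i-X_i'}{2\ell|p_i|}\Big)+\sum_{q\in\Pi_i\setminus\{p_i\}}\Phi\Big(\frac{X_i-q\cdot\xi}{2\ell|q|}\Big),
\]
and $U=U_0+U_1+\dots+U_k$.

Given $x$, let $Q$ be the set of those $z$ for which $\bar p\cdot z<1$ and
\[
p_i\cdot z>|x|\,\frac{X_i+X_i'}2>q\cdot z
\]
for every $i$ and every vertex $q\ne p_i$ of the convex hull of $\Pi_i$. On $Q$ we have $N(z)=\bar p\cdot z$, so $x\in Q\subset\Om$. The distances from $x$ to the three kinds of bounding hyperplanes are at least
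\[
|x|\,\frac{1-N(x)}\alpha,\qquad|x|\,\frac{X_i-X_i'}{2|p_i|},\qquad|x|\,\frac{X_i-q\cdot\xi}{2|q|}.
\]
Lemma \ref{barrier}, with $\ell|x|$ in place of $\ell$, gives
\begin{equation}\label{pointwise}
v_\Om(x)\ge\frac{n\ell^2}{2e}|x|^2e^{-U(x)/k}.
\end{equation}

Let $\langle\cdot\rangle$ denote the mean value over $\Om$. In Step 3 we prove that, for some realization,
\begin{equation}\label{claim}
(j+1)\langle\alpha^2-1\rangle+\frac1k\langle U\rangle\le C.
\end{equation}
Assume this, and write $|\Om|=\omega_n\rho^n$. Among sets of given volume, the mean of $\log|x|$ is smallest on the centered ball, so $\langle\log|x|\rangle\ge\log\rho-1/n$. By \eqref{pointwise}, Jensen's inequality and \eqref{ell},
\[
\tau_k(\Om)\ge c\,n\ell^2\rho^2|\Om|\ge c\,\frac k{j+1}\,\rho^{n+2}\,\tau_k(B).
\]
Expressing the perimeter in polar coordinates and using H\"older's inequality, we also find
\[
w_1(\Om)=\int_{\Sn}N^{1-n}\alpha\,d\sigma\le\Big(\int_{\Sn}N^{-n}\alpha^{\frac n{n-1}}\,d\sigma\Big)^{\frac{n-1}n}\le\rho^{n-1}\langle\alpha^2\rangle^{1/2}.
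\]
Hence $\rho^{-1}\Om$ has the required properties.

\emph{Step 3: proof of \eqref{claim}.} Put $\E^*F=\E[\int_\Om F\,dx]/\E|\Om|$. It is enough to show that
\begin{equation}\label{expect}
\E^*(\alpha^2-1)\le\frac1{j+1},\qquad\E^*U\le Ck.
\end{equation}
The quantities $X_i$, $\alpha$ and $U_1,\dots,U_k$ depend on $x$ only through $\xi$. By rotation invariance, for functions $F$ of these quantities we may fix $\xi$ and write
\[
\E^*F=\frac{\E[\bar X^{-n}F]}{\E[\bar X^{-n}]}.
\]
In particular, conditional expectations given $X=(X_1,\dots,X_k)$ are the same for $\E$ and for $\E^*$.

On $\{q\cdot\xi>0\}$, the measure $\mu$ is a product measure in the variables $q\cdot\xi$ and $q/|q|$. Together with \eqref{intensity} for $a=0$, this gives the following facts under the original probability.
\begin{itemize}
\item The variables $Y_i=X_i^{-\gamma}$ and $\zeta_i=(X_i')^{-\gamma}-Y_i$ are independent and standard exponential.
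\item The direction of $p_i$ is independent of them and has law $b^{-\gamma}(\theta\cdot\xi)_+^\gamma\,d\sigma$. Hence $\E(b|p_i|/X_i)^\gamma=\frac12$. Moreover the vector $p_i/X_i-\xi$ has mean zero and, by \eqref{moments}, second moment $(n-1)/(\gamma-1)$.
\item Given $p_i$, the other points of $\Pi_i$ form a Poisson process with intensity $\mu$ on $\{q\cdot\xi<X_i\}$.
\end{itemize}

By Jensen's inequality $\bar X^{-\gamma}\le\bar Y$, so $\E|\Om|=\omega_n\E\bar X^{-n}$ is finite. The weight $\bar X^{-n}$ is homogeneous of degree $n/\gamma$ in $Y$. The sum $k\bar Y$ has a Gamma law with parameter $k$ and is independent of $Y/\bar Y$. After weighting, it therefore has a Gamma law with parameter $k+n/\gamma$. Thus
\[
\E^*Y_i=\E^*\bar Y=1+\frac n{\gamma k}\le2,\qquad\E^*\bar X^{-4}\le2.
\]
The weight is decreasing in each $X_i$, so Chebyshev's association inequality gives
\[
\E^*X_i^4\le\E X_i^4=\Gamma(1-4/\gamma)\le2.
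\]
Since $\alpha^2-1=|\bar p-\bar X\xi|^2/\bar X^2$, conditioning on $X$ and using the Cauchy--Schwarz inequality we obtain
\[
\E^*(\alpha^2-1)=\frac{n-1}{(\gamma-1)k^2}\sum_{i=1}^k\E^*\frac{X_i^2}{\bar X^2}\le\frac{2(n-1)}{(\gamma-1)k}\le\frac1{j+1}.
\]

We turn to $U_i$ for $i\ge1$. By \eqref{Phi} and \eqref{intensity}, the conditional expectation of the sum over $q$, given $X$, is
\[
\int_0^\infty|\Phi'(s)|\;\mu\{q:\ q\cdot\xi<X_i<q\cdot\xi+2\ell s|q|\}\,ds\le Y_i\int_0^\infty\frac{2(e^{s/2}-1)}{e^s-1}\,ds\le4Y_i.
\]
For the remaining term, the inequality $1-t^{1/\gamma}\ge(1-t)/\gamma$ with $t=Y_i/(Y_i+\zeta_i)$ gives
\[
1+\frac{2\ell|p_i|}{X_i-X_i'}\le1+\frac{b|p_i|}{X_i}\Big(1+\frac{Y_i}{\zeta_i}\Big)\le\Big(1+\frac{b|p_i|}{X_i}\Big)(1+Y_i)\Big(1+\frac1{\zeta_i}\Big).
\]
Any positive random variable $\zeta$ with density at most $1$ satisfies $\E\log(1+1/\zeta)\le2$. By \eqref{Phi}, the first term of $U_i$ has conditional expectation at most $6+2Y_i$. Altogether $\E^*U_i\le18$.

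Finally, by \eqref{Phi} and $n\ell\le k$,
\[
U_0\le2\log k+2\log\alpha+2\log\Big(1+\frac1{n(1-N(x))}\Big).
\]
If $x$ is uniformly distributed in $\Om$, then $n(1-N(x))$ has density at most $1$. As $2\log\alpha\le\alpha^2-1$, we get $\E^*U_0\le2\log k+5$. This proves \eqref{expect}.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{main}]
If $j>n/2$, then $k/(j+1)\le2$ and the ball is a sufficient competitor. If $j\le n/2$, let $\Om$ be given by Proposition \ref{random} and let $r=w_j(\Om)^{1/(n-j)}$. By \eqref{AF2}, $w_j\le w_1^j\le C$, hence $r^{n+2}\le C^4$. The polytope $r^{-1}\Om$ is admissible in \eqref{problem}, and $\tau_k(r^{-1}\Om)=r^{-n-2}\tau_k(\Om)\ge c\frac k{j+1}\tau_k(B)$.
\end{proof}

\section{Existence of maximizers and second shape derivative}\label{sec:max}

In this section the constants may depend on $n$ and, in the second part of the proof, on $\Om$. Problem \eqref{problem} amounts to maximizing the scale invariant functional
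\[
I(\Om)=\tau_k(\Om)\,W_j(\Om)^{-\frac{n+2}{n-j}}.
\]

\begin{proof}[Proof of Theorem \ref{maximizers}]
\emph{Existence.} An ellipsoid with semi-axes $a_1\le\dots\le a_n$ has a quadratic torsion function. For such an ellipsoid, $\tau_k$ is comparable to $a_1\cdots a_n\,(a_1\cdots a_k)^{2/k}$ (see \cite[Section 3]{MPS}), and $W_j$ is comparable to $a_{j+1}\cdots a_n$. Let $a_i$ be the semi-axes of the John ellipsoid of $\Om$. Let $g_-\le g\le g_+$ be the geometric means of the first $k$, of all, and of the last $n-j$ of them. By monotonicity,
\[
I(\Om)\le C\,(g_-/g)^2\,(g/g_+)^{n+2}.
\]
If $k<n$ or $j>0$, the right-hand side tends to zero as $a_n/a_1\to\infty$, so $a_n/a_1$ is bounded along a maximizing sequence. If $k=n$ and $j=0$, then $I$ is affine invariant and we may assume $a_n=a_1$. After translating and rescaling, Blaschke's selection theorem and the continuity of $I$ give a maximizer.

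\emph{Smooth bodies.} Let $j<k-1$, and suppose that a smooth body $\Om$ is a local maximizer of $I$. For $\phi\in C^\infty(\Sn)$ and small $|t|$, let $\Om_t$ be the smooth body with support function $h_t=h_\Om+t\phi$, and let $u_t$ solve \eqref{torsion} in $\Om_t$. Let $R_t=\nabla^2h_t+h_t\,\mathrm{Id}$ be the matrix of the radii of curvature. Let $\rho_t(\theta)$ be the value of $|\nabla u_t|$ at the boundary point with normal $\theta$.

We write \eqref{hadamard} and the first variation of $W_j$ as integrals on the sphere, by means of the Gauss map. This gives
\[
\frac d{dt}\log I(\Om_t)=\int_{\Sn}\big[a_t\,\rho_t^{k+1}S_{n-k}(R_t)-b_t\,S_{n-1-j}(R_t)\big]\phi\,d\sigma,
\]
where $a_t$ and $b_t$ are fixed positive multiples of $1/\tau_k(\Om_t)$ and $1/W_j(\Om_t)$. At $t=0$ this vanishes for every $\phi$, so the two terms in brackets are equal to the same smooth positive function $m$. Differentiating once more,
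\[
\frac{d^2}{dt^2}\log I(\Om_t)\Big|_{t=0}=\int_{\Sn}m\phi\Big[\frac{\dot a}a-\frac{\dot b}b+(k+1)\frac{\dot\rho}\rho-\operatorname{tr}\big(A(\nabla^2\phi+\phi\,\mathrm{Id})\big)\Big]\,d\sigma,
\]
where $A$ is the derivative of $\log(S_{n-1-j}/S_{n-k})$ at $R_0$. Since $n-1-j>n-k$ and $R_0>0$, the matrix $A$ is positive definite. This is the ellipticity of Hessian quotients, a consequence of Newton's inequalities.

The other terms are of lower order. The first variation formulas give $|\dot a|+|\dot b|\le C\|\phi\|_{L^2}$. The boundary point with normal $\theta$ moves with velocity $\phi\theta+\nabla\phi$, so
\[
\dot\rho=\partial_\nu\dot u+D^2u\,(\phi\theta+\nabla\phi)\cdot\theta.
\]
Here $\dot u$ solves the smooth uniformly elliptic equation $P^{ab}\dot u_{ab}=0$, with boundary values $-\rho\phi$. The Dirichlet-to-Neumann map is bounded from $H^1$ to $L^2$, hence $\|\dot\rho\|_{L^2}\le C\|\phi\|_{H^1}$. Integrating by parts the term containing $A$, we obtain
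\[
\frac{d^2}{dt^2}\log I(\Om_t)\Big|_{t=0}\ge c\|\nabla\phi\|_{L^2}^2-C\|\phi\|_{H^1}\|\phi\|_{L^2}.
\]
This is positive when $\phi$ is a spherical harmonic of large degree, a contradiction.
\end{proof}

\section{The simplex}\label{sec:simplex}

In this section $k=n$. By affine invariance, we take $\Delta$ to be a regular simplex centered at the origin. Its vertices are $z_0,\dots,z_n$ and its barycentric coordinates are $\lambda_0,\dots,\lambda_n$. We write $u=-v_\Delta$.

The local statement in Theorem \ref{simplex} is an analogue of the theorem of Kim and Reisner \cite{KR} on the volume product, and it is likewise a first-order effect. We start from an inequality obtained by Legendre duality, a tool which is also used in \cite{Gu}.

\begin{lemma}\label{duality}
We have $\int_\Delta h_\Delta(\nabla u)\,dx=\frac{n(n+2)}{n+1}\tau_n(\Delta)$. Moreover, for every convex body $\Om\subset\Delta$,
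\[
\tau_n(\Delta)-\tau_n(\Om)\ge\frac{n+1}n\int_\Om(h_\Delta-h_\Om)(\nabla u)\,dx.
\]
\end{lemma}

\begin{proof}
Put $g(y)=\max_{x\in\overline\Om}\big(x\cdot y+v_\Om(x)\big)-h_\Om(y)$. Along each ray from the origin, $g$ is convex, nonnegative and tends to zero. It vanishes outside the image of the measure preserving map $-\nabla v_\Om$. At $y=-\nabla v_\Om(x)$ we have $v_\Om(x)=g-r\partial_rg$, where $r=|y|$. Integrating in polar coordinates, we get $\tau_n(\Om)=(n+1)\int_{\R^n}g\,dy$.

Since $\nabla u$ is also injective and measure preserving,
\[
\frac{\tau_n(\Om)}{n+1}\ge\int_\Om g(\nabla u)\,dx\ge\tau_n(\Om)+\int_\Om\big[x\cdot\nabla u-h_\Om(\nabla u)\big]\,dx.
\]
In other words,
\[
\frac n{n+1}\tau_n(\Om)\le\int_\Om\big[h_\Om(\nabla u)-x\cdot\nabla u\big]\,dx,
\]
with equality for $\Om=\Delta$. The first claim follows from $\int_\Delta x\cdot\nabla u\,dx=n\tau_n(\Delta)$. The second follows by subtraction, because $h_\Delta(\nabla u)\ge x\cdot\nabla u$ on $\Delta\setminus\Om$.
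\end{proof}

\begin{proof}[Proof of Theorem \ref{simplex}]
\emph{The global estimate.} Let $|\Delta|=\omega_n$ and let $r$ be the inradius. Since $|\Delta|=n^{n/2}(n+1)^{(n+1)/2}r^n/n!$, we have $nr^2\ge c$. The distances from $x$ to the facet hyperplanes are $(n+1)r\lambda_b(x)$, and $(n+1)\lambda_b$ has density at most $1$ when $x$ is uniform in $\Delta$. Lemma \ref{barrier} with $\ell=r$ and Jensen's inequality give
\[
\tau_n(\Delta)\ge c\,\omega_n\exp\Big(-\frac{n+1}n\int_0^\infty\Phi\,ds\Big)\ge c\,n\,\tau_n(B).
\]
By Theorem \ref{main}, $J(\Om)\le CJ(\Delta)$ for every convex body $\Om$.

\emph{The local estimate.} From now on the constants may depend on $n$. If the statement fails, there is a sequence of bodies $\Om\subsetneq\Delta$ with $|\Om|\to|\Delta|$ and $J(\Om)\ge J(\Delta)$, for each of which $\Delta$ is a circumscribed simplex of least volume. We omit the index of the sequence. By \cite{Klee}, minimality implies that $\overline\Om$ contains the centroid of every facet of $\Delta$.

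The Hausdorff distance $d=\max_a\operatorname{dist}(z_a,\Om)$ is positive and tends to zero, and $(1-Cd)\Delta\subset\Om$. Passing to a subsequence, we may assume that the maximum is always attained at the same vertex, and that the finite limits
\[
L=\lim\frac{\tau_n(\Delta)-\tau_n(\Om)}{d\,\tau_n(\Delta)},\qquad
e_{ab}=\lim\frac1d\min\big\{\lambda_b(z):\ z\in\overline\Om,\ |z-z_a|\le\sqrt d\,\big\}\quad(a\ne b)
\]
exist.

We first bound the loss of torsion from below. Let $\eta_b(x)=h_\Delta(\nabla u(x))-z_b\cdot\nabla u(x)\ge0$. Then
\[
h_\Delta(\nabla u)=\frac1{n+1}\sum_b\eta_b,\qquad(h_\Delta-h_\Om)(\nabla u)=\min_{z\in\overline\Om}\sum_b\eta_b\,\lambda_b(z).
\]
Up to a null set, $\Delta$ is the disjoint union of the sets $\Delta_a$ on which $\eta_a=0$ and $\eta_b>0$ for all $b\ne a$. By symmetry and the first part of Lemma \ref{duality},
\[
\int_{\Delta_a}\eta_b\,dx=\frac{n+2}{n+1}\tau_n(\Delta)\qquad\text{for }a\ne b.
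\]
For fixed $x\in\Delta_a$, the function $\sum_b\eta_b(x)\lambda_b(z)$ is comparable to $|z-z_a|$ on $\overline\Delta$. Its minimum over $\overline\Om$ is therefore comparable to $\operatorname{dist}(z_a,\Om)$, and is eventually attained within distance $\sqrt d$ of $z_a$. Lemma \ref{duality} and Fatou's lemma give
\begin{equation}\label{loss}
L>0\qquad\text{and}\qquad L\ge\frac{n+2}n\sum_{a\ne b}e_{ab}.
\end{equation}

We now bound the loss of volume from above. Let $1+\psi$ be the gauge function of $\Om$. Then $\psi$ is convex and $0\le\psi\le Cd$ on $\partial\Delta$. The ratio $|\Om|/|\Delta|$ is the mean of $(1+\psi)^{-n}\ge1-n\psi$ over $\partial\Delta$.

Fix the facet $F_b\subset\{\lambda_b=0\}$. For $a\ne b$, take a point realizing the minimum in the definition of $e_{ab}$, and project it from the origin on the hyperplane $\{\lambda_b=0\}$. We obtain points $z_a'\to z_a$ with
\[
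\psi(z_a')\le(n+1)\,d\,(e_{ab}+o(1)).
\]
Moreover $\psi=0$ at the centroid of $F_b$. This centroid splits the convex hull of the points $z_a'$ into $n$ simplices of asymptotically equal measure, whose union differs from $F_b$ by a set of measure $o(1)$. Each simplex has $n$ vertices, and each $z_a'$ belongs to $n-1$ of the simplices. By convexity, the mean of $\psi$ over $F_b$ is at most
\[
(n+1)\,d\,\Big(\frac{n-1}{n^2}\sum_{a:\,a\ne b}e_{ab}+o(1)\Big).
\]
Averaging over the $n+1$ facets,
\[
\frac{|\Om|}{|\Delta|}\ge1-d\,\frac{n-1}n\sum_{a\ne b}e_{ab}+o(d).
\]
Combining this with \eqref{loss}, we find
\[
\frac{J(\Om)}{J(\Delta)}\le1-Ld+\frac{n-1}n\,Ld+o(d)=1-\frac Ln\,d+o(d).
\]
This is less than $1$ for small $d$, a contradiction.
\end{proof}

\end{document}
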